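\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.75,hscale=0.78]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbO}{\mathbb O}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
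\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fX}{\mathfrak X}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\oG}{\overline G}
\newcommand{\oL}{\overline L}
\newcommand{\oP}{\overline P}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hyp}{hyp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}

\begin{document}

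\title{Kac polynomials and the de Rham homology of local Galois deformation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a $p$-adic field containing the $p$-th roots of unity, with $p$ odd, and let $n<p$.
We determine all the Borel--Moore Betti numbers, in de Rham and in $\ell$-adic theory, of the rigid analytic stack of deformations of the trivial $n$-dimensional mod $p$ representation of the absolute Galois group of $F$.
The odd ones vanish. The even ones are given by a closed formula in the Kac polynomials of the quiver with $1+[F:\bbQ_p]/2$ loops.
The constant term of the formula is the known number of irreducible components.
The higher terms come from nilpotent orbits and from Levi subgroups attached to the $p$-power roots of unity of $F$, in a pattern resembling endoscopy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

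\subsection{Background}
The de Rham cohomology of a singular rigid analytic space can be defined through tubular neighborhoods \cite{GK}, or through formal completions and the Hodge completed derived de Rham complex \cite{An20,Guo}. Ant\'onio works in \cite{An20} with analytic stacks. The example he gives to motivate this generality is the moduli of continuous representations of an \'etale fundamental group, cf.\ \cite{An17}. This raises the question of what the de Rham theory of such moduli actually is.

A basic case for arithmetic is that of $p$-adic representations of the Galois group $G_F$ of a $p$-adic field $F$. The spaces in question are the generic fibers of local Galois deformation rings, and already their irreducible components are hard to find. For the trivial residual representation they were determined by Colmez--Dospinescu--Pa\v{s}k\=unas when $F=\bbQ_2$ and $n=2$ \cite{CDP}, and by Iyengar in dimension $n<p$ \cite{Iy}. B\"ockle--Iyengar--Pa\v{s}k\=unas then treated all residual representations \cite{BIP}: the components correspond to the characters of the group of $p$-power roots of unity in $F$.

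The irreducible components form a basis of the top Borel--Moore homology group. We compute the homology in every degree, for the trivial residual representation of dimension $n<p$.

\subsection{Main results}
Let $p$ be odd and let $F/\bbQ_p$ be an extension of degree $d$. Let $R_n^\square$ be the framed deformation ring of the trivial representation $G_F\to\GL_n(\bbF_p)$, and let $\fX_n$ be its rigid generic fiber. If $F$ has no primitive $p$-th root of unity, then $\fX_n$ is an open polydisc. We therefore assume that
\[
q\coloneqq|\mu_{p^\infty}(F)|>1 .
\]
In particular $d$ is even. We write $\cX_n$ for the generic fiber of the deformation stack $[\Spf R_n^\square/\GL_n]$, and
\[
H^i_\BM(\cX_n)
\]
for its geometric Borel--Moore homology, either de Rham or $\ell$-adic with $\ell\ne p$ (see Definition \ref{def:BM}). The index is the codegree, so the fundamental classes of the components lie in $H^0_\BM$.

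Let $A_a(x)$ be the Kac polynomial of the quiver with one vertex and $g=1+d/2$ loops. Its value at a prime power $x$ is the number of conjugacy classes of absolutely indecomposable $g$-tuples of $a\times a$ matrices over $\bbF_x$. Put $\Exp(\sum c_{i,a}t^iz^a)=\prod(1-t^iz^a)^{-c_{i,a}}$.

\begin{thm}\label{thm:intro1}
Let $n<p$. In both theories $H^i_\BM(\cX_n)$ is finite dimensional, and it vanishes for odd $i$. The series
\[
t^{-dn^2/2}\sum_i\dim H^{2i}_\BM(\cX_n)\,t^i
\]
is the coefficient of $z^n$ in
\[
\Exp\Big(\frac{q\,t}{1-t}\sum_{a\ge1}A_a(t^{-1})\,z^a\Big).
\]
\end{thm}

Thus the de Rham and $\ell$-adic Betti numbers agree, and they depend on $F$ only through $d$ and $q$. We deduce Theorem \ref{thm:intro1} from a formula with positive terms (see Theorem \ref{thm:main}). For a partition $\lambda$ with $m_i$ parts equal to $i$ and with transpose $\lambda'$, set
\[
\tw{\lambda,\lambda}=\sum_i(\lambda_i')^2,\qquad b_\lambda(t)=\prod_i\prod_{j=1}^{m_i}(1-t^j).
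\]

\begin{thm}\label{thm:intro2}
Let $n<p$. In both theories the odd homology of $\cX_n$ vanishes, and
\[
\sum_i\dim H^{2i}_\BM(\cX_n)\,t^i=\sum_{\substack{\lambda^1,\dots,\lambda^q\\ |\lambda^1|+\dots+|\lambda^q|=n}}
\frac{t^{\frac d2\left(n^2-\sum_c\tw{\lambda^c,\lambda^c}\right)}}{b_{\lambda^1}(t)\cdots b_{\lambda^q}(t)} .
\]
\end{thm}

An index of this sum is the same as a pair $(\kappa,N)$. Here $\kappa$ is an unordered $n$-tuple of characters of $\mu_q$, and $N$ is a nilpotent orbit of the Levi subgroup determined by $\kappa$. For $n=2$ the series is
\[
\frac{q}{(1-t)(1-t^2)}+\frac{q\,t^d}{1-t}+\binom q2\frac{t^d}{(1-t)^2}.
\]
For every $n$ the constant term is $q$, the number of components. In degrees less than $2d(n-1)$ the Betti numbers are those of $q$ copies of $B\GL_n$. For $n\ge3$ exactly $q^2$ further classes appear in degree $2d(n-1)$.

The proof replaces the equations of $\fX_n$ by a single hypersurface, at the cost of a dual variable $\phi$ in the Lie algebra. We study the nearby cycles of this hypersurface at $p$. Nilpotent values of $\phi$ contribute the cohomology of classifying spaces. Semisimple values contribute only when they are rational over $\bbF_p$, and they lead to certain auxiliary groups attached to smaller Levi subgroups. We never compute these auxiliary groups directly. Instead we add a redundant equation $v^{p^j}=1$, which exhibits them as direct summands of the homology being computed. This closes an induction in which every term lies in even degree.

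\subsection{Relation with other works and future questions}
The closest earlier results are those of \cite{CDP,Iy,BIP}, which give $H^0_\BM$. We do not use them, and we know of no earlier computation in higher degree.

Kac polynomials are known to govern the Borel--Moore homology of preprojective stacks in characteristic zero \cite{Da}, and they appear in the study of character varieties of surfaces \cite{HRV}. The passage from Theorem \ref{thm:intro2} to Theorem \ref{thm:intro1} is Hua's formula \cite{Hua}. The terms with non-central $\kappa$ come from the degeneration of $\mu_q$ modulo $p$. They are analogous to the endoscopic terms in \cite{Ngo}.

Several tools are borrowed. The hypersurface is the Cayley trick, a projective form of dimensional reduction as in \cite{Da}. The stratification by nilpotent orbits is that of Hesselink and Kirwan \cite{Ki}. We use Braden's hyperbolic localization \cite{Br} and Richarz's observation that it commutes with nearby cycles \cite{Ri}. We also use the kernel of Laumon's homogeneous Fourier transform \cite{Lau} and the Euler class argument of Atiyah--Bott \cite{AB}. The de Rham case rests on the motivic comparisons of \cite{AGV,BGV}.

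Twisting by a character extends the theorems to scalar residual representations. We do not treat other residual representations, nor the range $n\ge p$. We also do not determine the Hodge filtration, or the ordinary cohomology of the singular stack $\cX_n$.

\subsection{Organization of the paper}
In \S2 we recall the sheaf theory, express $H^*_\BM(\cX_n)$ as a stalk of nearby cycles, and prove two lemmas. In \S3.1 we construct the hypersurface. Its unstable and semistable parts are treated in \S3.2 and \S3.3. The induction is carried out in \S3.4.

\subsection{Notations and conventions}
We set $m=d+2$, $k=\overline{\bbF}_p$ and $\cO=W(k)[\mu_q]$. We let $K$ be the fraction field of $\cO$ and $C$ its completed algebraic closure. We write $\tw a$ for the twist and shift $(a)[2a]$, and we ignore Tate twists on vector spaces. A graded vector space $V$ with finite dimensional pieces is \emph{even} if it vanishes in odd degrees. We then put $[V]=\sum\dim V^{2i}t^i$.

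\section{Nearby cycles and Borel--Moore homology}

\subsection{Preliminaries}
We treat two settings at once.
\begin{enumerate}
\item In the \emph{$\ell$-adic setting}, a complex is a constructible complex with coefficients in $\Lambda=\overline{\bbQ}_\ell$, and $\Psi$ is the usual nearby cycle functor over $\cO$.
\item In the \emph{de Rham setting}, a complex is a constructible \'etale motive with coefficients in $\Lambda=\bbQ(\mu_q)\subset C$, and $\Psi$ is Ayoub's total nearby cycle functor \cite[\S10]{Ay}. For a $k$-variety $Y$, we let $H^*(Y,\cF)$ be the cohomology of the rigid realization of the direct image of $\cF$ to the point, with scalars extended to $C$.
\end{enumerate}
We fix an embedding $\mu_q(K)\subset\Lambda^\times$. In both settings the six operations are available, and universal homeomorphisms induce equivalences. A complex vanishes if it vanishes at all geometric points. We use the following facts.

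\smallskip\noindent
\textbf{(N1)} The functor $\Psi$ commutes with proper direct image, smooth inverse image and Verdier duality. There is a natural map $\cF|_k\to\Psi(\cF|_K)$, which is invertible for $\cF=\Lambda$ on a smooth $\cO$-scheme. See \cite[\S4]{Il} and \cite[\S10]{Ay}.

\smallskip\noindent
\textbf{(N2)} Let $U$ be a separated $\cO$-scheme of finite type, and $\widehat U_C$ the generic fiber of its $p$-adic completion. Then $R\Gamma(U_k,\Psi\Lambda)$ computes the cohomology of $\widehat U_C$, compatibly with open immersions. For \'etale cohomology this is \cite{Be}. In the de Rham setting the cohomology is overconvergent de Rham cohomology, defined by proper descent in the singular case. The statement then combines two results: algebraic and rigid analytic motivic nearby cycles agree \cite[\S3.8]{AGV}, and $R\Gamma_{\mathrm{rig}}(\Psi-)\otimes C\simeq R\Gamma^\dagger_{\mathrm{dR}}$ on rigid analytic motives over $C$ \cite{BGV}.

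\smallskip\noindent
\textbf{(N3)} Let $\Gm$ act linearly on a quasi-projective scheme $M$. Let $M^0$ be the fixed locus, and let
\[
M^0\xleftarrow{\ \pi^\pm\ }M^\pm\xrightarrow{\ i^\pm\ }M
\]
be the attractor and the repeller. For an equivariant complex $\cF$ one has
\[
\hyp\cF\coloneqq\pi^+_*(i^+)^!\cF\simeq\pi^-_!(i^-)^*\cF .
\]
For an equivariant complex $\cG$ on $M^+$ one has $\pi^+_*\cG\simeq\cG|_{M^0}$. See \cite{Br,Ri} and \cite[\S2]{CHS1}. Over $\cO$, the functor $\hyp$ commutes with $\Psi$ and with the map in (N1). Indeed, $\Psi$ is built from inverse images, direct images and tensor products coming from the base, and from filtered colimits. Each of these commutes with one of the two expressions for $\hyp$, cf.\ \cite{Ri,CHS2}.

\smallskip
All equivariant complexes below are obtained from constant sheaves by equivariant constructions. Their equivariant cohomology $H^*_H(Y,\cF)$ is defined by finite dimensional approximations to the Borel construction, to which the above facts apply. We omit $Y$ when it is a point. Equivariant cohomology is unchanged if a connected group is replaced by a Levi factor or by a connected finite central cover.

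\subsection{The homology of the deformation stack}
Let $V$ be a variety over $K$, and $\epsilon\colon V_\bullet\to V$ a smooth proper hyperresolution. The de Rham complex of the Berkovich space $V_C^{\mathrm{an}}$ is $R\epsilon_*\Omega^\bullet$. This is the \'eh de Rham complex, which is compared with the Hodge completed derived de Rham complex in \cite{Guo}. For an open subset of $V_C^{\mathrm{an}}$, we write $H^*_c$ for compactly supported cohomology with coefficients in this complex, or in $\overline{\bbQ}_\ell$, according to the setting.

\begin{lem}\label{lem:tube}
Let $V$ be a quasi-projective $\cO$-scheme, and $Y\subset V_k$ a proper closed subscheme with tube $]Y[$. Let $\mathbb D$ be the dualizing complex of $V_K$. Then $H^i_c(]Y[)$ is finite dimensional and dual to $H^{-i}(Y,\Psi\mathbb D)$.
\end{lem}

\begin{proof}
We may replace $V$ by a projective compactification. Put $U=V\setminus Y$. By (N1), the dual of $R\Gamma(Y,\Psi\mathbb D)$ is the fiber of
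\[
R\Gamma(V_k,\Psi\Lambda)\to R\Gamma(U_k,\Psi\Lambda).
\]
By (N2), this map is the restriction from the compact space $V_C^{\mathrm{an}}$ to its closed subset $\widehat U_C$. The complement of that subset is $]Y[$.
\end{proof}

By Demushkin's theorem \cite{La}, the maximal pro-$p$ quotient $\Gamma$ of $G_F$ has generators $x_1,\dots,x_m$ and the single relation
\[
f=x_1^q[x_1,x_2][x_3,x_4]\cdots[x_{m-1},x_m],\qquad [a,b]=aba^{-1}b^{-1}.
\]
For a smooth affine group $G$ over $\cO$ of relative dimension $s$, we view $f$ as a morphism $G^m\to G$. We put
\[
X_G=f^{-1}(1)\xrightarrow{\ \iota\ }G^m,\qquad\omega_X=\iota^!\Lambda\tw s\quad\text{on }X_{G,K}.
\]
Thus $\omega_X=\mathbb D\tw{-(d+1)s}$. Every lift of the trivial representation factors through $\Gamma$. So the completion of $X_{\GL_n}$ at the point $1=(1,\dots,1)$ of its special fiber is $\Spf R_n^\square\widehat\otimes\cO$.

\begin{defin}\label{def:BM}
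Let $V_e\to\mathrm{Gr}(n,e)$ be the frame bundle of the Grassmannian over $\cO$. Let $\fX_{n,e}$ be the tube of $\{1\}\times\mathrm{Gr}(n,e)_k$ in $X_{\GL_n}\times^{\GL_n}V_e$. It is the bundle with fiber $\fX_n$ over the analytic Grassmannian, and it approximates $\cX_n$. For $e\gg i$ we set
\[
H^i_\BM(\cX_n)=H_c^{2N_e-i}(\fX_{n,e})^\vee,\qquad N_e=(d+1)n^2+n(e-n).
\]
\end{defin}

By Lemma \ref{lem:tube} this is finite dimensional and independent of $e\gg i$, and
\begin{equation}\label{eq:stalk}
H^*_\BM(\cX_n)\simeq H^*_{\GL_n}\big((\Psi\omega_X)_1\big).
\end{equation}

\subsection{A vanishing lemma}
The next lemma reduces equivariant cohomology to closed orbits.

\begin{lem}\label{lem:contract}
Let $H$ be a connected reductive $k$-group with Borel subgroup $B$, and let $Y$ be a quasi-projective $H$-variety with linear action. Let $Y_B\subset Y$ be closed and $B$-stable, with $H\cdot Y_B=Y$. Suppose that the action of a cocharacter of $B$ on $Y_B$ extends to the monoid $\bbA^1$, with fixed locus $Y_B^0$. If an $H$-equivariant complex $\cF$ vanishes on $Y^0_B$, then $H^*_H(Y,\cF)=0$.
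\end{lem}

\begin{proof}
The map $a\colon H\times^BY_B\to Y$ is projective and surjective. Let $T\subset B$ be a maximal torus containing the cocharacter. For any equivariant $\cG$ vanishing on $Y_B^0$, (N3) gives
\[
H^*_H(Y,a_*a^*\cG)=H^*_T(Y_B,\cG)=H^*_T(Y_B^0,\cG)=0 .
\]
Stratify $Y$ by smooth connected $H$-stable subvarieties over which $a$ is flat. Over a stratum, $\Lambda\to a_*\Lambda$ is split by a multiple of the following map: cup product with the top power of an equivariant relatively ample class, followed by the trace. Let $\cG$ be the extension by zero of the restriction of $\cF$ to a stratum. By the projection formula, $\cG$ is a direct summand of $a_*a^*\cG$. So $H^*_H(Y,\cG)=0$, and the lemma follows by d\'evissage.
\end{proof}

\begin{rem}\label{rem:nil}
Let $\Nil_H\subset H^m$ be the closed subvariety of tuples lying in the unipotent radical of a common Borel subgroup. For every equivariant complex $\cF$ we have
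\[
H^*_H(\Nil_H,\cF)\simeq H^*_H(\cF_1).
\]
To see this, apply the lemma to the fiber of $\cF\to\cF_1$, taking for $Y_B$ the $m$-th power of the unipotent radical of $B$.
\end{rem}

\subsection{The differential of the relation}

\begin{notation}
From now on $G=\prod_b\SL_{n_b}$ with $\sum n_b<p$, realized by block diagonal matrices, and $s=\dim G$. The center of $G$ is \'etale, and the trace form on $\fg=\mathrm{Lie}\,G$ is perfect. Let $T$ be the diagonal torus and $\fS$ the Weyl group. We let the adjoint group $\oG$ act by conjugation, and we write $\oL$ for the image in $\oG$ of a subgroup $L\subset G$. For a Levi subgroup $L$ we put $u_L=(s-\dim L)/2$. Finally we write $\Nil=\Nil_{G_k}$ and
\[
\cB(G)=H^*_{\oG}\big((\Psi\omega_X)_1\big).
\]
\end{notation}

Let $\varepsilon\colon\Gamma\to\bbZ_p^\times$ be the character with $\varepsilon(x_2)=1+q$ and $\varepsilon(x_i)=1$ for $i\neq2$. The following is a form of local Tate duality.

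\begin{lem}\label{lem:fox}
Let $A$ be a field containing $k$, or the ring of integers of a finite extension of $K$. Let $\rho\in X_G(A)$ have reduction in $\Nil$, and let $\phi\in\fg(A)$ be orthogonal to the image of $df_\rho$. Then
\[
\rho(x_i)^{-1}\phi\,\rho(x_i)=\varepsilon(x_i)\,\phi\quad\text{for all }i.
\]
\end{lem}

\begin{proof}
Modulo each power of the maximal ideal of $A$, the entries of $\rho$ generate a finite $p$-group. So $\fg(A)$ is a module over the local ring $(\bbZ_p[[\Gamma]],\fm)$. The image of $df_\rho$ is $J\fg(A)$, where $J$ is the right ideal generated by the Fox derivatives $\partial_if$.

We claim that $J=\ker\varepsilon$. We have
\[
\partial_1f=1+x_1+\dots+x_1^q-x_1^{q+1}x_2x_1^{-1},
\]
which is killed by $\varepsilon$, and the other derivatives are clearly killed too. The right ideal $\ker\varepsilon$ is generated by the $m$ elements $x_i-\varepsilon(x_i)$. Hence $\ker\varepsilon/(\ker\varepsilon)\fm$ maps isomorphically to $\fm/(p,\fm^2)=\bbF_p^m$. Since $q\ge3$, the image there of $\partial_{2i-1}f$ is $1-x_{2i}$, and that of $\partial_{2i}f$ is $x_{2i-1}-1$. Nakayama's lemma gives the claim.

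So $\phi$ is orthogonal to $(x_i-\varepsilon(x_i))\fg(A)$ for all $i$, which is the assertion.
\end{proof}

\section{The homology of the deformation stack in all degrees}

\subsection{Construction of the hypersurface}
Fix $j\ge0$ such that $r=p^j$ divides $q$.

\begin{construction}\label{con:H}
Let $\bbP$ be the projective space of lines in $\fg\oplus\bbA^1$. Put $M=G^m\times\Gm\times\bbP$, with coordinates $(\rho,v,[\phi:\tau])$. Let $w_G(\rho,\phi)=\tr(\phi f(\rho))$, and let $\iota\colon\cH\to M$ be the zero locus of the section
\[
W=w_G(\rho,\phi)+\tau(v^r-1)
\]
of $\cO(1)$. On the generic fiber put $\omega_\cH=\iota^!\Lambda\tw1$. Specialization and the class of the divisor $\cH$ give maps
\[
\Lambda_{\cH_k}\to\Psi\Lambda_\cH\to\Psi\omega_\cH .
\]
The group $\mu_r(K)$ acts on the coordinate $v$, and trivially on the special fiber. Let $\eta$ be its tautological character, which is trivial when $j=0$. Taking $\eta$-isotypic parts, we define $\oG$-equivariant complexes on $M_k$ by
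\[
\Phi=\cone(\Lambda_{\cH_k}\to\Psi\Lambda_\cH)^\eta,\qquad
\Theta_j=\cone(\Lambda_{\cH_k}\to\Psi\omega_\cH)^\eta\tw s .
\]
We restrict them to
\[
Y=\Nil\times\{1\}\times\bbP_k .
\]
A point of $Y$ is \emph{unstable} if $\tau=0$ and $\phi$ is nilpotent. The other points form an open subset $Y^\sst$.
\end{construction}

\begin{lem}\label{lem:cayley}
If $j>0$, then $\cB(G)\simeq H^*_{\oG}(Y,\Theta_j)$. If $j=0$, there is a long exact sequence
\[
\cdots\to H^i(B\oG)\to\cB^i(G)\to H^i_{\oG}(Y,\Theta_0)\to H^{i+1}(B\oG)\to\cdots .
\]
\end{lem}

\begin{proof}
Let $\pi\colon M\to G^m\times\Gm$ be the projection. By Remark \ref{rem:nil}, $H^*_{\oG}(Y,\Theta_j)$ is the equivariant cohomology of the stalk of $\pi_*\Theta_j$ at $(1,1)$.

Let $X'\subset G^m\times\Gm$ be the locus over which $W$ vanishes identically. It is defined by the conditions that $f$ is central and $v^r=1$. Near $(1,1)$ it equals $X_G\times\mu_r$. Let $\omega_{X'}$ be the exceptional restriction of $\Lambda\tw{s+1}$ to its generic fiber. The complement of $\cH$ is a bundle of affine spaces over the complement of $X'$. This gives a triangle
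\[
\omega_{X'}\tw{-s}\to\pi_*\omega_\cH\to(\pi_*\Lambda_M/\Lambda)\tw1 .
\]
The last term has the basis $h,\dots,h^s$, where $h=c_1(\cO(1))$.

The fiber of $\cH_k$ over $(1,1)$ is all of $\bbP_k$. So the stalk of $\pi_*\Lambda_{\cH_k}$ has the basis $1,h,\dots,h^s$, and it maps to the last term of the triangle by multiplication by $h$. The first $s$ summands map isomorphically. Hence the stalk of $\pi_*\Theta_j$ is the $\eta$-part of the cone of a map
\[
\Lambda\to(\Psi\omega_{X'})_{(1,1)}.
\]
The group $\mu_r(K)$ acts trivially on the source. The target is $(\Psi\omega_X)_1$ tensored with the regular representation. The lemma follows.
\end{proof}

\begin{lem}\label{lem:support}
The following assertions hold.
\begin{enumerate}
\item On $Y$, the complexes $\Theta_j$ and $\Phi$ are supported on the locus where $\rho$ commutes with $\phi$.
\item On $Y^\sst$ we have $\Theta_j\simeq\Phi\tw s$.
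\end{enumerate}
\end{lem}

\begin{proof}
Both complexes vanish where $\cH$ is smooth over $\cO$. At any other geometric point of $Y\cap\cH$, all partial derivatives of $W$ vanish. Those in $\phi$ show that $f(\rho)$ is central. It is also unipotent, so $f(\rho)=1$. Those in $\rho$ show that $\phi$ is orthogonal to the image of $df_\rho$. As $\varepsilon\equiv1$ modulo $p$, Lemma \ref{lem:fox} gives (1).

For (2) it suffices to show that the closure of the singular locus of $\cH_K$ misses $Y^\sst$. Otherwise there is a point $(\rho,v,[\phi:\tau])$ over the integers of a finite extension of $K$ which is generically singular and reduces into $Y^\sst$. As before $f(\rho)=1$, because the center of $G$ is \'etale. The derivative in $v$ gives $\tau=0$. By Lemma \ref{lem:fox}, $\phi$ is conjugate to $(1+q)\phi$, so it is nilpotent. The reduction is then unstable, a contradiction.
\end{proof}

\subsection{The unstable strata}
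Let $N\in\fg(k)$ be nonzero and nilpotent, with orbit $\bbO_N$. We take $N$ in Jordan form. Let $\gamma$ be the diagonal cocharacter with weights $a-1,a-3,\dots,1-a$ on each Jordan block of size $a$. It defines a grading $\fg=\bigoplus\fg_i$ with $N\in\fg_2$. Let $P$, $L$ and $U^-$ be the subgroups with Lie algebras $\fg_{\ge0}$, $\fg_0$ and $\fg_{<0}$. Put $u=u_L$ and $g_i=\dim\fg_i$.

We recall some standard facts \cite{Ja}. The orbit $LN$ is open in $\fg_2$, and $PN=LN+\fg_{\ge3}$. The stabilizer of the line $[N]$ lies in $P$. The map $\ad N\colon\fg_{-1}\to\fg_1$ is bijective, and $\dim\bbO_N=2u-g_1$.

Let $R_N\subset\widetilde R_N$ be the stabilizers in $\oL$ of $N$ and of $[N]$. They are connected reductive, and $\widetilde R_N/R_N=\Gm$. For $G=\SL_n$ and $N$ of Jordan type $\lambda$, we have $R_N=(\prod_i\GL_{m_i})/\Gm$. We also set $R_0=\oG$.

\begin{prop}\label{prop:unstable}
Let $i_N$ be the inclusion in $Y$ of $Y_N=\Nil\times\{1\}\times\bbP(\bbO_N)$. Then $H^*_{\oG}(Y_N,i_N^!\Theta_j)$ vanishes if $j>0$. If $j=0$, it is isomorphic to
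\[
H^*(BR_N)[-d\dim\bbO_N].
\]
\end{prop}

\begin{proof}
We let $\Gm$ act on $M$ through $\gamma$.

\emph{Step 1: reduction to a stalk.} The set
\[
Y^\circ=(\Nil\cap L^m)\times\{1\}\times\bbP(LN)
\]
is open in the fixed locus of $Y$. Its attractor is $Y^{\circ+}=(\Nil\cap P^m)\times\{1\}\times\bbP(PN)$. The space $\oG\times^{\oP}Y^{\circ+}$ is closed in $Y_N$, and by Lemma \ref{lem:support} it contains the support of $\Theta_j$ there. The map $[Y/\oP]\to[Y/\oG]$ is smooth of relative dimension $u$. Therefore
\[
H^*_{\oG}(Y_N,i_N^!\Theta_j)\simeq H^*_{\oP}\big(Y^{\circ+},(i^+)^!(\Theta_j|_Y)\big)\tw u\simeq H^*_{\oL}\big(Y^\circ,\hyp(\Theta_j|_Y)\big)\tw u .
\]
A tuple in the opposite parabolic lies in $\Nil$ if and only if its image in $L^m$ does. So the second expression for $\hyp$ shows that $\hyp(\Theta_j|_Y)$ is the restriction of $\hyp\Theta_j$, the latter computed on $M_k$.

Now $\bbP(LN)=\oL/\widetilde R_N$. Over $[N]$, the support of $\hyp\Theta_j$ in $Y^\circ$ consists of tuples in $\Nil\cap L^m$ which commute with $N$. These form the variety $\Nil_{\widetilde R_N}$. By Remark \ref{rem:nil}, our group is
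\begin{equation}\label{eq:hypstalk}
H^*_{\widetilde R_N}\big((\hyp\Theta_j)_y\big)\tw u,\qquad y=(1,1,[N:0]).
\end{equation}

\emph{Step 2: passage to the special fiber.} Consider the triangle
\[
\omega_\cH\to\Lambda_M\tw1\to e_*\Lambda\tw1
\]
on $M_K$, where $e$ is the inclusion of $M\setminus\cH$. On the attractor of the fixed component containing $y$ we have $f(\rho)\in P$, $\phi\in\fg_{\ge2}$ and $\tau=0$. So $W$ vanishes there, and $\hyp(e_*\Lambda)=0$ on this component. By (N3), we may thus replace $\Psi\omega_\cH$ by $\Lambda_{M_k}\tw1$ when computing \eqref{eq:hypstalk}.

The resulting map $\Lambda_{\cH_k}\to\Lambda_{M_k}\tw1$ is the inverse image under $W$ of the Gysin map of the zero section of $\cO(1)$. Its cone is $W^*\cL\tw1$, where $\cL$ is the direct image of $\Lambda$ from the complement of the zero section. The group $\mu_r(K)$ acts trivially on this cone, which settles the case $j>0$. For $j=0$ we obtain
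\[
(\hyp\Theta_0)_y\simeq R\Gamma_c(M_y^-,W^*\cL)\tw{s+1},
\]
where $M^-_y$ is the fiber of the repeller over $y$.

\emph{Step 3: the computation.} The fiber
\[
M_y^-=(U^-)^m\times(N+\fg_{\le1})\times\bbA^1
\]
is an affine space of dimension $D=mu+(u+g_0+g_1)+1$. Let $\xi_i\in\fg_{-1}$ be the component of weight $-1$ of $\rho(x_i)-1$. The group $U^-$ has exponent $p$ over $k$. So $f(\rho)-1$ equals $\sum_i[\xi_{2i-1},\xi_{2i}]$, with Lie brackets, up to terms of weight at most $-3$. It follows that on $M^-_y$
\[
W=\sum_{i=1}^{m/2}\tr\big(N[\xi_{2i-1},\xi_{2i}]\big).
\]
This is an equivariant perfect pairing between two vector spaces of dimension $\varrho=mg_1/2$.

We have $R\Gamma_c(\bbA^1,\cL)=0$, since the Gysin map of the origin is an isomorphism onto $R\Gamma_c(\bbA^1,\Lambda)$. So integrating over the even variables gives a complex supported where the odd variables vanish. Therefore
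\[
R\Gamma_c(M_y^-,W^*\cL)\simeq\cL_0\tw{\varrho-D}.
\]
The stalk $\cL_0$ is the cohomology of the punctured line $\widetilde R_N/R_N$, so $H^*_{\widetilde R_N}(\cL_0)=H^*(BR_N)$. Hence \eqref{eq:hypstalk} is $H^*(BR_N)\tw{-c}$ with $c=D-\varrho-s-1-u$. Since $s=2u+g_0$, we find
\[
c=du+g_1-\tfrac{d+2}2g_1=\tfrac d2(2u-g_1)=\tfrac d2\dim\bbO_N .\qedhere
\]
\end{proof}

\subsection{The semistable locus}
In this \S\ we express $H^*_{\oG}(Y^\sst,\Theta_j)$ through nearby cycles of Kummer sheaves.

For $1<p^i\le q$, let $\cK_i$ be the summand of $[p^i]_*\Lambda$ on $\mathbb G_{\mathrm m,K}$ given by the tautological character of $\mu_{p^i}(K)$. The map $[p^i]$ is finite, and it is a universal homeomorphism over $k$. So $\Psi\Lambda\to\Psi[p^i]_*\Lambda$ is invertible, and
\begin{equation}\label{eq:kummer}
\Psi\cK_i=0 .
\end{equation}

\begin{defin}
On the open subset of $G^m\times\fg$ where $1-w_G$ is invertible, consider $\Psi((1-w_G)^*\cK_i)$. Let $\cE_i(G)$ be its stalk at $(1,0)$. We put
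\[
\cD_i(G)=H^*_{\oG}\big(\cE_i(G)\tw s\big),\qquad\cD_0(G)=0 .
\]
\end{defin}

\begin{notation}
Let $V$ be a finite free $\bbZ_p$-module, and let $\kappa\in V\otimes\bbQ_p/\bbZ_p$ have order $p^i>1$. Write $\kappa=\chi/p^i$ with $\chi\in V$. The \emph{leading term} of $\kappa$ is the nonzero element $\bar\kappa=\chi\bmod p$ of $V/pV$.

Let $\ft[q]=\ft(\bbZ_p)\otimes q^{-1}\bbZ/\bbZ$, where $\ft=\mathrm{Lie}\,T$. For $\kappa\in\ft[q]$, let $G_\kappa\supset T$ be the Levi subgroup whose roots are those vanishing on $\kappa$. We call $\kappa\ne0$ \emph{pure} if $G_\kappa$ is the centralizer of $\bar\kappa$.
\end{notation}

Let $L\supset T$ be a Levi subgroup. Let $Z$ be its connected center, $L'$ its derived group, and $a=\dim Z$. The group $L'$ is again a product of special linear groups. As all block sizes are less than $p$, the map $Z\times L'\to L$ is \'etale and $\fl=\fz\oplus\fl'$ is an orthogonal decomposition. The trace form identifies $X^*(Z)\otimes\bbZ_p$ with $\fz(\bbZ_p)$.

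Let $\cH_L\subset\cH$ be the locus where $\rho\in L^m$ and $\phi\in\fl$, and define $\Phi_L$ from $\cH_L$ as in Construction \ref{con:H}. The group $Z[q](K)$ acts on $\cH_L$ by multiplying $\rho(x_1)$, and it acts trivially on the special fiber. Its character group is $\fz[q]=\fz(\bbZ_p)\otimes q^{-1}\bbZ/\bbZ$. So $\Phi_L=\bigoplus_{\kappa\in\fz[q]}\Phi_L^\kappa$.

\begin{lem}\label{lem:levi}
Let $\vartheta=[\theta:\tau]$ be a geometric point of $\bbP(\fz\oplus\bbA^1)_k$. Let $\kappa\in\fz[q]$, and put
\[
\tilde\kappa=(\kappa,1/r)\in(\fz(\bbZ_p)\oplus\bbZ_p)\otimes\bbQ_p/\bbZ_p .
\]
The stalk of $\Phi_L^\kappa$ at $(1,1,\vartheta)$ vanishes, unless $\tilde\kappa\neq0$ and its leading term spans the line $\vartheta$. In that case the stalk is $\oL$-equivariantly isomorphic to $\cE_i(L')\tw{-a}$, where $p^i$ is the order of $\tilde\kappa$.
\end{lem}

\begin{proof}
\emph{Step 1: separation of variables.} For $b<p$, we claim that there is an equivariant map $\beta$ from an invariant neighborhood of $1$ in $\SL_b$ to $\mathfrak{sl}_b$ such that
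\[
\beta(1)=0,\qquad\tr g=b+\tr(\beta(g)g).
\]
Write $g=c+g_0$ with $c$ scalar and $g_0$ traceless. Then $1=\det g=c^b+\sum_{l\ge2}c^{b-l}\tr(\wedge^lg_0)$. By Newton's identities, $\tr(\wedge^lg_0)=\tr(B_l(g_0)g_0)$ with $B_l$ equivariant of degree $l-1$. We may take $B_l$ traceless. Then
\[
\beta=-b\,(1+c+\dots+c^{b-1})^{-1}\sum_{l\ge2}c^{b-l}B_l(g_0)
\]
has the required properties.

Pull $\cH_L$ back along $(Z\times L')^m\to L^m$. Then $f=z^qf(\rho')$, where $\rho'\in(L')^m$ and $z\in Z$ is the central component of $\rho(x_1)$. Write $\phi=\theta+\phi'$ with $\theta\in\fz$ and $\phi'\in\fl'$. Applying $\beta$ block by block, substitute
\[
\phi''=z^q\big(\phi'+\theta\,\beta(f(\rho'))\big).
\]
This is an equivariant change of coordinates near $\rho=1$, and it is the identity at $\rho=1$. It gives
\[
W=\tr(\theta z^q)+\tau(v^r-1)+w_{L'}(\rho',\phi'').
\]
The central components of $\rho(x_2),\dots,\rho(x_m)$ do not occur, and we discard them.

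\emph{Step 2: Kummer sheaves.} Let $S=Z\times\Gm$, so that $\fz\oplus\bbA^1$ is dual to $\mathrm{Lie}\,S$. Define $y\colon S\to\mathrm{Lie}\,S$ by
\[
(\theta,\tau)\cdot y(z,v)=\tr(\theta z)+\tau(v-1).
\]
Then $y(1)=0$ and $dy_1$ is the identity. Let $\cH_0$ be the hypersurface
\[
(\theta,\tau)\cdot y(\sigma)+w_{L'}(\rho',\phi'')=0,\qquad\sigma\in S .
\]
At our point the differential of this equation is $\vartheta\cdot dy\neq0$, so $\cH_0$ is smooth over $\cO$ there.

By Step 1, $\cH_L$ is the pullback of $\cH_0$ along the isogeny $(z,v)\mapsto(z^q,v^r)$ of $S$. This isogeny is a universal homeomorphism over $k$. So the stalk of $\Psi\Lambda$ on $\cH_L$ is the sum of the stalks of the nearby cycles of the corresponding Kummer sheaves on $\cH_0$. The trivial character gives $\Lambda$, which is removed in $\Phi_L$. If $\tilde\kappa$ has order $p^i>1$, write $\tilde\kappa=\chi/p^i$ with $\chi\in X^*(S)$. The stalk of $\Phi^\kappa_L$ is then that of $\Psi(\chi^*\cK_i)$ on $\cH_0$.

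The leading term of $\tilde\kappa$ is $d\chi_1$ modulo $p$. If it does not span $\vartheta$, then $\chi\colon\cH_0\to\Gm$ is smooth at our point. The stalk then vanishes by \eqref{eq:kummer}.

\emph{Step 3: the remaining case.} Suppose that $d\chi_1$ spans $\vartheta$. Complete $y_0=\chi-1$ to \'etale coordinates $y_0,\dots,y_a$ on $S$ vanishing at $1$. After a linear change of $(\theta,\tau)$ whose coefficients are functions on $S$, we have $(\theta,\tau)\cdot y=\sum_l\theta_ly_l$. Our point becomes $[1:0:\dots:0]$. In the chart $\theta_0=1$, the equation of $\cH_0$ reads
\[
\chi=E,\qquad E\coloneqq1-\sum_{l=1}^a\theta_ly_l-w_{L'}(\rho',\phi'').
\]
So $\cH_0$ is \'etale over $\bbA^a\times\bbA^a\times(L')^m\times\fl'$ at our point, and we need the stalk of $\Psi(E^*\cK_i)$ at $(0,0,1,0)$.

Let $\Gm$ act with weights $1$ and $-1$ on the two copies of $\bbA^a$. The function $E$ is invariant, and it is smooth off the fixed locus. By \eqref{eq:kummer}, $\Psi(E^*\cK_i)$ is supported on the fixed locus, so it equals its own hyperbolic localization. The repeller is an $\bbA^a$-bundle over the fixed locus, and $E=1-w_{L'}$ on it. By (N3) the stalk is $\cE_i(L')\tw{-a}$.
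\end{proof}

\begin{prop}\label{prop:semistable}
There is an isomorphism of graded vector spaces
\[
H^*_{\oG}(Y^\sst,\Theta_j)\simeq\cD_j(G)\oplus\bigoplus_\kappa H^*(BZ)\otimes\cD_i(L')[-2du_L].
\]
The sum is over the $\fS$-orbits of pure elements $\kappa\in\ft[q]$ of order at least $p^j$. In each term $p^i=\ord\kappa$ and $L=G_\kappa$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:support} we may replace $\Theta_j$ by $\Phi\tw s$.

\emph{Step 1: semisimple stalks.} Let $x=(1,1,[\theta:\tau])$ be a geometric point of $Y$ with $\theta\in\ft$, and let $L$ be the centralizer of $\theta$. Let $\bbP_L^\circ\subset\bbP(\fl\oplus\bbA^1)$ be the open subset where $\ad\phi$ is invertible on $\fg/\fl$. Let $\cH'$ be the part of $\cH$ over $\bbP_L^\circ$. The action map $G\times\cH'\to\cH$ is smooth, so the restriction of $\Phi$ to $\cH'_k$ is the analogous complex for $\cH'$.

Let $\Gm$ act on $\cH'$ through a cocharacter of $Z$ with centralizer $L$, and let $U^-$ be the unipotent subgroup it repels. The fixed locus is open in $\cH_L$. The repeller is its product with $(U^-)^m$, because $W$ is invariant. By (N3), $\hyp\Phi=\Phi_L\tw{-mu_L}$.

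The fiber $(U^-)^m$ of the repeller over $x$ lies in $\Nil$. By Lemma \ref{lem:support} it meets the support of $\Phi$ at most in $x$. Hence
\begin{equation}\label{eq:slice}
\Phi_x\simeq(\hyp\Phi)_x\simeq(\Phi_L)_x\tw{-mu_L}.
\end{equation}
By Lemma \ref{lem:levi}, this vanishes unless $[\theta:\tau]$ is one of the finitely many $\bbF_p$-rational points.

\emph{Step 2: reduction to closed orbits.} Let $Y'\subset Y^\sst$ be the locus where $\rho$ commutes with $\phi$. Such a pair can be triangularized simultaneously. So $Y'=\oG\cdot Y'_B$, where $Y'_B$ consists of the upper triangular pairs. A regular dominant cocharacter contracts $Y'_B$ onto $\{1\}\times\{1\}\times\bbP(\ft\oplus\bbA^1)$. The orbits of the points of this last set are closed in $Y'$. Step 1 and Lemma \ref{lem:contract} now give
\[
H^*_{\oG}(Y^\sst,\Phi)\simeq\bigoplus_xH^*_{\oL}(\Phi_x)^{A_x}.
\]
Here $x$ runs over $\bbP(\ft\oplus\bbA^1)(\bbF_p)/\fS$, and $A_x$ is the quotient by $\oL$ of the stabilizer of $x$. The group $A_x$ is trivial if $\tau\ne0$. If $\tau=0$, it acts faithfully on the line spanned by $\theta$.

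\emph{Step 3: the individual terms.} If $\theta=0$, then $L=G$ and $Z$ is trivial. After twisting by $\tw s$, Lemma \ref{lem:levi} shows that this term is $\cD_j(G)$.

Let $\theta\ne0$. If the leading term of $\tilde\kappa$ spans $[\theta:\tau]$, then $\kappa$ is nonzero, $\ord\kappa\ge r$, and $\bar\kappa$ is proportional to $\theta$. So $\kappa$ is pure with $G_\kappa=L$. Conversely, every pure $\kappa$ of order at least $r$ occurs for exactly one point $[\theta:\tau]$. By \eqref{eq:slice} and Lemma \ref{lem:levi}, its contribution to $H^*_{\oL}(\Phi_x\tw s)$ is
\[
H^*(BZ)\otimes\cD_i(L')\tw{s-\dim L'-a-mu_L}=H^*(BZ)\otimes\cD_i(L')\tw{-du_L}.
\]

It remains to take invariants under $A_x$. The isomorphism \eqref{eq:slice} need not be $A_x$-equivariant, but the restriction map $\Phi_x\to(\Phi_L)_x$ is. Under \eqref{eq:slice}, the restriction map is multiplication by the equivariant Euler class $e$ of $(\mathrm{Lie}\,U^-)^m$.

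Since $Z$ acts trivially on $\cH_L$, we have
\[
H^*_{\oL}((\Phi_L)_x)=H^*(BZ)\otimes H^*_{L'}((\Phi_L)_x).
\]
The image of $e$ in the polynomial ring $H^*(BZ)$ is nonzero. Filtering by the degree in the second factor, we see that multiplication by $e$ is injective. The class $e$ is $A_x$-invariant because $m$ is even. So, as a representation of $A_x$,
\[
H^*_{\oL}(\Phi_x)\simeq\bigoplus_\kappa e\cdot H^*_{\oL}((\Phi^\kappa_L)_x).
\]
The group $A_x$ permutes the nonzero summands freely, since it acts faithfully on the line of their leading terms. Taking invariants leaves one summand for each orbit, and the proposition follows.
\end{proof}

\subsection{The recursion}
For a Levi subgroup $L\subset G$, put
\[
\nu_L=\sum_Nt^{\frac d2\dim\bbO_N}\,[H^*(BR_N)].
\]
The sum is over the nilpotent orbits $\bbO_N$ of $\fl_k$, including the zero orbit, and $R_N$ is the reductive centralizer in $\oL$. If $\nu_{L'}$ is formed in the same way for the group $L'$, then
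\begin{equation}\label{eq:nu}
\nu_L=(1-t)^{-\dim Z}\,\nu_{L'} .
\end{equation}
We can now state and prove the main result.

\begin{thm}\label{thm:main}
Let $G=\prod_b\SL_{n_b}$ with $\sum n_b<p$. The following assertions hold.
\begin{enumerate}
\item The graded vector space $\cB(G)$ is even, and
\[
[\cB(G)]=\sum_{\kappa\in\ft[q]/\fS}t^{d\,u_{G_\kappa}}\,\nu_{G_\kappa}.
\]
\item For $1<p^j\le q$, the graded vector space $\cD_j(G)$ is even. Its series is the part of the above sum in which $\ord\kappa<p^j$.
\end{enumerate}
\end{thm}

\begin{proof}
We use induction on $\dim G$. Both assertions are clear for the trivial group.

Let $\kappa\in\ft[q]$ have order $p^i>1$, and let $L$ be the centralizer of $\bar\kappa$. It is a proper Levi subgroup, because $\fg_k$ has trivial center. Decompose $\kappa=\kappa_Z+\kappa'$ along $\ft=\fz\oplus(\ft\cap\fl')$. Since $\bar\kappa\in\fz$, the element $\kappa_Z$ is pure of order $p^i$ with $G_{\kappa_Z}=L$, and $\ord\kappa'<p^i$. Conversely, every such pair $(\kappa_Z,\kappa')$ arises from exactly one $\kappa$. We have $G_\kappa=Z\cdot L'_{\kappa'}$, and the stabilizer of $\kappa_Z$ in $\fS$ is the Weyl group of $L'$.

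Apply the inductive hypothesis (2) to $L'$ and use \eqref{eq:nu}. We find that the summand indexed by $\kappa_Z$ in Proposition \ref{prop:semistable} is even. Its series is the sum of $t^{d\,u_{G_\kappa}}\nu_{G_\kappa}$ over the orbits of the elements $\kappa=\kappa_Z+\kappa'$. Therefore
\begin{equation}\label{eq:Sigma}
H^*_{\oG}(Y^\sst,\Theta_j)\simeq\cD_j(G)\oplus\Sigma_j,\qquad
[\Sigma_j]=\sum_{\substack{\kappa\in\ft[q]/\fS\\ \kappa\ne0,\ \ord\kappa\ge p^j}}t^{d\,u_{G_\kappa}}\,\nu_{G_\kappa},
\end{equation}
with $\Sigma_j$ even.

Take first $j=0$. The variety $Y$ is stratified by $Y^\sst$ and the finitely many $Y_N$. By \eqref{eq:Sigma} and Proposition \ref{prop:unstable}, the cohomology of the exceptional restriction of $\Theta_0$ to each stratum is even. So the localization sequences break into short exact sequences. As $H^*(B\oG)$ is even, so does the sequence of Lemma \ref{lem:cayley}. Hence $\cB(G)$ is even and
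\[
[\cB(G)]=\nu_G+[\Sigma_0],
\]
where $H^*(B\oG)$ supplies the term $N=0$ of $\nu_G$. This is (1).

Now let $j>0$. The unstable strata contribute nothing, by Proposition \ref{prop:unstable}. Lemma \ref{lem:cayley} and \eqref{eq:Sigma} then give
\[
\cB(G)\simeq\cD_j(G)\oplus\Sigma_j .
\]
By (1), $\cD_j(G)$ is even with series $[\cB(G)]-[\Sigma_j]$. This is (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro2}]
The isogeny $\Gm\times\SL_n\to\GL_n$ is \'etale. It identifies $X_{\GL_n}$, \'etale locally at $1$ and equivariantly, with $\mu_q\times\Gm^{m-1}\times X_{\SL_n}$. By \eqref{eq:stalk},
\[
H^*_\BM(\cX_n)\simeq\big(H^*(B\Gm)\otimes\cB(\SL_n)\big)^{\oplus q}.
\]
The group $(q^{-1}\bbZ/\bbZ)^n$ is the direct sum of its diagonal and $\ft[q]$. So Theorem \ref{thm:main} shows that $H^*_\BM(\cX_n)$ is even, and writes its series as a sum over $\kappa\in(q^{-1}\bbZ/\bbZ)^n/\fS$ and over the nilpotent orbits of the associated Levi subgroup $\prod_c\GL_{n_c}$. Here $n_c$ is the multiplicity of $c\in q^{-1}\bbZ/\bbZ$ in $\kappa$.

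Such an orbit is a tuple of partitions $\lambda^c$ of $n_c$. It has dimension $\sum_c(n_c^2-\tw{\lambda^c,\lambda^c})$, and the classifying space of its reductive centralizer in $\prod_c\GL_{n_c}$ has series $\prod_cb_{\lambda^c}(t)^{-1}$. Finally $2u_{G_\kappa}=n^2-\sum_cn_c^2$. Adding the exponents gives the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro1}]
By Theorem \ref{thm:intro2}, the series in question is the coefficient of $z^n$ in
\[
\Big(\sum_\lambda\frac{t^{-\frac d2\tw{\lambda,\lambda}}}{b_\lambda(t)}\,z^{|\lambda|}\Big)^q .
\]
Hua's formula \cite{Hua} for the quiver with $g$ loops reads
\[
\sum_\lambda\frac{x^{(g-1)\tw{\lambda,\lambda}}}{b_\lambda(x^{-1})}\,z^{|\lambda|}=\Exp\Big(\frac1{x-1}\sum_{a\ge1}A_a(x)z^a\Big).
\]
Substitute $x=t^{-1}$ and $g-1=d/2$, and raise both sides to the power $q$.
\end{proof}

\begin{thebibliography}{CHS2}

\bibitem[AB]{AB} M.~Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A 308 (1983).

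\bibitem[AGV]{AGV} J.~Ayoub, M.~Gallauer and A.~Vezzani, \emph{The six-functor formalism for rigid analytic motives}, Forum Math. Sigma 10 (2022).

\bibitem[An17]{An17} J.~Ant\'onio, \emph{Moduli of $p$-adic representations of a profinite group}, arXiv preprint, 2017.

\bibitem[An20]{An20} J.~Ant\'onio, \emph{Spreading out the Hodge filtration in non-archimedean geometry}, arXiv preprint, 2020.

\bibitem[Ay]{Ay} J.~Ayoub, \emph{La r\'ealisation \'etale et les op\'erations de Grothendieck}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).

\bibitem[Be]{Be} V.~Berkovich, \emph{Vanishing cycles for formal schemes}, Invent. Math. 115 (1994).

\bibitem[BGV]{BGV} F.~Binda, M.~Gallauer and A.~Vezzani, \emph{Motivic monodromy and $p$-adic cohomology theories}, arXiv:2306.05099.

\bibitem[BIP]{BIP} G.~B\"ockle, A.~Iyengar and V.~Pa\v{s}k\=unas, \emph{On local Galois deformation rings}, Forum Math. Pi 11 (2023).

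\bibitem[Br]{Br} T.~Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups 8 (2003).

\bibitem[CDP]{CDP} P.~Colmez, G.~Dospinescu and V.~Pa\v{s}k\=unas, \emph{Irreducible components of deformation spaces: wild 2-adic exercises}, arXiv:1310.2233.

\bibitem[CHS1]{CHS1} R.~Cass, T.~van den Hove and J.~Scholbach, \emph{The geometric Satake equivalence for integral motives}, arXiv:2211.04832.

\bibitem[CHS2]{CHS2} R.~Cass, T.~van den Hove and J.~Scholbach, \emph{Central motives on parahoric flag varieties}, arXiv:2403.11007.

\bibitem[Da]{Da} B.~Davison, \emph{The integrality conjecture and the cohomology of preprojective stacks}, J. Reine Angew. Math. 804 (2023).

\bibitem[GK]{GK} E.~Grosse-Kl\"onne, \emph{De Rham cohomology of rigid spaces}, Math. Z. 247 (2004).

\bibitem[Guo]{Guo} H.~Guo, \emph{Crystalline cohomology of rigid analytic spaces}, arXiv:2112.14304.

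\bibitem[HRV]{HRV} T.~Hausel and F.~Rodriguez-Villegas, \emph{Mixed Hodge polynomials of character varieties}, Invent. Math. 174 (2008).

\bibitem[Hua]{Hua} J.~Hua, \emph{Counting representations of quivers over finite fields}, J. Algebra 226 (2000).

\bibitem[Il]{Il} L.~Illusie, \emph{Autour du th\'eor\`eme de monodromie locale}, Ast\'erisque 223 (1994).

\bibitem[Iy]{Iy} A.~Iyengar, \emph{Deformation theory of the trivial mod $p$ Galois representation for $\mathrm{GL}_n$}, arXiv:1904.05996.

\bibitem[Ja]{Ja} J.~C.~Jantzen, \emph{Nilpotent orbits in representation theory}, in Lie Theory, Progr. Math. 228, Birkh\"auser, 2004.

\bibitem[Ki]{Ki} F.~Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.

\bibitem[La]{La} J.~Labute, \emph{Classification of Demushkin groups}, Canad. J. Math. 19 (1967).

\bibitem[Lau]{Lau} G.~Laumon, \emph{Transformation de Fourier homog\`ene}, Bull. Soc. Math. France 131 (2003).

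\bibitem[Ng]{Ngo} B.~C.~Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES 111 (2010).

\bibitem[Ri]{Ri} T.~Richarz, \emph{Spaces with $\mathbb G_m$-action, hyperbolic localization and nearby cycles}, J. Algebraic Geom. 28 (2019).

\end{thebibliography}

\end{document}
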